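\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newenvironment{pf}{\paragraph{Proof.}}{\hfill Q.E.D.\medskip}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Span}[1]{\langle#1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{All diptych varieties are almost homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the diptych varieties of Brown and Reid for all $d,e,k$ by
one method, and prove that each is unique and has an open orbit under
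$\G_a^2\rtimes\G_m^4$. Each is also a linear section of a Gorenstein
orbit closure for $\GL(2)\times\GL(2)\times\G_m^2$. We determine exactly
which of them have a dense orbit under a reductive group.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\subsection*{Diptych varieties and group actions}

A diptych variety $V_{ABLM}$ is an affine Gorenstein 6-fold having two
prescribed toric 4-folds as its sections $L=M=0$ and $A=B=0$ (see
\S\ref{s!dip}). Brown and Reid \cite{BR1} introduced these varieties as
ambient spaces for Mori flips of Type~A. They are indexed by integers
$d,e\ge1$ and $1\le k<h$, where
\[
h=3,\ 4,\ 6,\ \infty \quad\hbox{according as}\quad de=1,\ 2,\ 3,\ \ge4.
\]
Existence is proved by serial unprojection in \cite{BR1} when $de>4$ and
$d,e\ge2$. The sequel \cite{BR2} settles $de\le4$, using almost
homogeneous spaces for $\GL(2)\times\G_m^r$ as models when $de=4$ or
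$k\le3$. The cases $de>4$ with $d$ or $e=1$ are deferred there to a third
paper, which to our knowledge has not appeared. At the end of
\cite{BR2}, \S2, the authors ask whether the other diptychs also have
almost homogeneous models. We show that they all do.

\begin{main}
Let $d,e\ge1$ and $1\le k<h$, and work over $\C$.
\begin{enumerate}
\item The diptych variety $V=V_{ABLM}$ exists and is unique up to
equivariant isomorphism. It is factorial, Gorenstein and terminal.
\item The group $\G_a^2\rtimes\G_m^4$ acts on $V$ with a free open orbit.
\item There is an explicit vector in a representation of
$\GL(2)\times\GL(2)\times\G_m^2$ whose orbit closure $K$ is a factorial
Gorenstein $10$-fold, and $V$ is a transverse linear section of $K$ of
codimension~$4$.
\item $V$ itself has a dense orbit under a reductive group if and only if
$k\le2$ or $k\ge h-2$. In all other cases, a connected reductive group
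acting faithfully on $V$ is a torus of dimension $\le4$.
\end{enumerate}
\end{main}

Part~4 shows that the group in part~2 cannot in general be made
reductive. It also implies that a model of the kind we build for part~3
needs semisimple rank at least~2 (Corollary~\ref{c!two}). We give
explicit generators and a basis of $\C[V]$, but not a closed formula for
all its equations, such as \cite{BR2} gives for the apolar varieties
$V_k$.

\subsection*{Cluster algebras and additive torsors}

We recover $V$ from two equations, which define a $\G_a^2$-torsor over
$(\Aff^2\setminus0)\times\Aff^2$. The coordinate ring of $V$ is the ring
of functions on this torsor. Affine extensions of $\G_a$-torsors over
punctured surfaces are studied in \cite{He,DHK}.

The same ring is a rank~2 upper cluster algebra whose frozen variables
are not inverted. Hacking, Tevelev and Urz\'ua \cite{HTU} related Mori's
division algorithm to cluster algebras. The idea of using cluster
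algebras in place of unprojection for diptychs is due to Ducat
\cite{Du}, and Coughlan and Ducat \cite{CD} treat the finite types as key
varieties. Bases and toric degenerations of such rings belong to the
general theory of \cite{GHKK,CMMM}. In \S\ref{s!VS} we give a direct
account of the case we need, using results of Sherman and Zelevinsky
\cite{SZ} and a variant of the greedy recursion of Lee, Li and Zelevinsky
\cite{LLZ}. The passage from $V$ to $K$ uses the transfer principle of
invariant theory \cite{Gr}.

Our main contributions are thus uniqueness and parts 2--4. Existence for
all $d,e,k$, in \S\ref{s!dip}, comes with no division into cases.

\section{The variety $V_S$}\label{s!VS}

We attach a variety $V_S$ to a list $S$ of roots of a rank~2 root system.
Diptych varieties come from lists of two roots, and the construction of
$K$ uses four.

\subsection{Roots and triangles}

Put $d_i=d$ for $i$ even and $d_i=e$ for $i$ odd. Define
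$\rho_i=(p_i,q_i)\in\Z^2$ by
\[
\rho_0=(-1,0),\quad \rho_1=(0,1),\quad \rho_{i+1}=d_i\rho_i-\rho_{i-1}.
\]
By induction,
\begin{equation}\label{eq!pq}
p_{i+1}q_i-p_iq_{i+1}=1,\qquad p_{i+2}=dq_i-p_i,\qquad
q_{i+2}=ep_{i+2}-q_i.
\end{equation}
Exchanging $d$ with $e$ and swapping the coordinates gives a second
sequence $\rho'_0=(0,-1)$, $\rho'_1=(1,0),\dots$; if $h<\infty$ then
$\rho'_i=\rho_{h+1-i}$.

The {\em real roots} are the $\rho_i$ and $\rho'_i$ with $1\le i\le h$.
The {\em imaginary roots} are the lattice points $(a,b)$ with $a,b>0$ and
$ea^2+db^2\le de\,ab$. Thus all our roots are positive. The {\em cluster
cones} are $\Span{\rho'_0,\rho_0}$, together with
$\Span{\rho_i,\rho_{i+1}}$ and $\Span{\rho'_i,\rho'_{i+1}}$ for
$0\le i\le h$. We quote two facts from \cite{SZ}, (2.2) and
Propositions~3.1 and~3.5.
\begin{enumerate}
\item[(a)] The cluster cones form a unimodular fan. The lattice points
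outside it are exactly the imaginary roots.
\item[(b)] For each real root $(a,b)$, the corresponding cluster variable
is a Laurent polynomial in $x,y$ that stays Laurent under each of the
substitutions $y\mapsto(1+x^d)/y$ and $x\mapsto(1+y^e)/x$. Its Newton
polygon has vertices $(-a,-b)$, $(db-a,-b)$, $(-a,ea-b)$, each with
coefficient~1.
\end{enumerate}
The variable in (b) has the form $x^{-a}y^{-b}F(x^d,y^e)$. This follows by
induction from the exchange relations $z_{i-1}z_{i+1}=z_i^{d_i}+1$, since
$d\mid d_ip_i$ and $e\mid d_iq_i$ by \eqref{eq!pq}.

Write $n_+=\max(n,0)$. For a polynomial $F(X,Y)$, call the coefficient of
$Y^j$ its {\em row} $j$, and the coefficient of $X^i$ its {\em column}
$i$. For $m=(a,b)\in\Z^2$, say that $F$ is {\em $m$-admissible} if
\[
(1+X)^{(b-ej)_+}\hbox{ divides row }j \quad\hbox{and}\quad
(1+Y)^{(a-di)_+}\hbox{ divides column }i
\]
for all $i,j$. Equivalently, $x^{-a}y^{-b}F(x^d,y^e)$ stays Laurent under
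the two substitutions in (b). For a root $\rho=(p,q)$, let $\deg_\rho F$
be the largest value of $pi+qj$ on the terms $X^iY^j$ of $F$, and set
\[
\varphi_\rho(m)=\max(0,pb,qa).
\]
This convex function bends only along the rays through $\rho_0,\rho'_0$
and $\rho$. In particular it is linear on every cluster cone.

\begin{lem}\label{l!F}
There are $m$-admissible polynomials $F_m\in\Z[X,Y]$, for
$m=(a,b)\in\Z^2$, such that
\[
F_m(X,0)=(1+X)^{b_+},\quad F_m(0,Y)=(1+Y)^{a_+},\quad
\deg_\rho F_m=\varphi_\rho(m)
\]
for every root $\rho$. Moreover $F_{m+m'}=F_mF_{m'}$ if $m,m'$ lie in the
same cluster cone.
\end{lem}

\begin{pf}
When $m$ is a root, it is enough to find an admissible $F_m$ with
constant term~1, supported in the triangle $\Delta$ with vertices
$(0,0)$, $(b,0)$, $(0,a)$. Indeed, admissibility then determines row~0
and column~0, so all three vertices occur.

For real roots, (b) provides $F_m$. Put $F_{\rho_0}=F_{\rho'_0}=1$ and
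extend multiplicatively over each cluster cone. The required properties
persist, because $a_+$, $b_+$ and $\varphi_\rho$ are linear there.

Now let $m$ be imaginary. Then $\kappa=e-b/a$ and $\kappa'=d-a/b$ are
positive and $\kappa\kappa'\ge1$. The following subsets of $\Z_{\ge0}^2$
are therefore disjoint:
\[
I=\{(i,j): ej<b,\ i>\kappa j\},\qquad J=\{(i,j): di<a,\ j>\kappa' i\}.
\]
Define the coefficients $c_{ij}$ of $F_m$ by induction on $i+j$, starting
with $c_{00}=1$. For $(i,j)\in I$, choose $c_{ij}$ so that the power
series $(1+X)^{ej-b}\sum_n c_{nj}X^n$ has no term in $X^i$. For
$(i,j)\in J$, choose it so that $(1+Y)^{di-a}\sum_n c_{in}Y^n$ has no term
in $Y^j$. Set the other coefficients to zero.

For $ej<b$, row $j$ is then $(1+X)^{b-ej}$ times a polynomial of degree
$\le\kappa j$. Its degree is at most $b-bj/a$, so it lies in $\Delta$.
The same holds for columns with $di<a$. Every nonzero coefficient is in
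one of these rows or columns.
\end{pf}

\subsection{The definition by two equations}

Let $S$ be a finite list of roots, with repetitions allowed. Take a
variable $t_\rho$ for each $\rho=(p,q)$ in $S$, and set
\[
Q=\prod t_\rho^{\,p},\qquad Q'=\prod t_\rho^{\,q},\qquad
\Lambda=\C[A,B,t_\rho].
\]
We assume $Q,Q'\ne1$. Define $u,v\in\Lambda[x^{\pm1},y^{\pm1}]$ by
\begin{equation}\label{eq!two}
uy=Q+Ax^d,\qquad vx=Q'+By^e,
\end{equation}
and put
\[
R_S=\Lambda[x^{\pm1},y,u]\cap\Lambda[x,y^{\pm1},v],\qquad V_S=\Spec R_S.
\]
Thus a Laurent polynomial is in $R_S$ when, for every $n>0$, its
coefficient of $y^{-n}$ is divisible by $(Q+Ax^d)^n$ and its coefficient
of $x^{-n}$ by $(Q'+By^e)^n$. Since $x,y,u,v\in R_S$, the two rings being
intersected are $R_S[1/x]$ and $R_S[1/y]$.

Let $\M$ be the lattice of Laurent monomials in $x,y,t_\rho$, and $\T$
the torus with character group $\M$. We write weights multiplicatively.
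Giving $A$ weight $Q/x^d$ and $B$ weight $Q'/y^e$ grades $R_S$ by $\M$.
The ratios
\[
X=Ax^d/Q,\qquad Y=By^e/Q'
\]
have trivial weight. For $m=(a,b)$ set
\[
\theta_m=x^{-a}y^{-b}\prod_{\rho\in S}t_\rho^{\varphi_\rho(m)}\cdot
F_m(X,Y).
\]
For example $x,y,u,v$ are $\theta_{\rho_0}$, $\theta_{\rho'_0}$,
$\theta_{\rho_1}$, $\theta_{\rho'_1}$. The rays through $\rho_0,\rho'_0$
and the roots in $S$ cut the plane into strictly convex cones, which we
call {\em sectors}.

\begin{theorem}\label{th!VS}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $R_S$ is generated over $\Lambda$ by the $\theta_m$ with $m$ in the
Hilbert bases of the sectors.
\item $A,B$ and the $t_\rho$ form a regular sequence. The section $A=B=0$
is the Gorenstein toric variety with monomial cone
\[
\sigma_S=\Bigl\{x^{-a}y^{-b}\prod t_\rho^{n_\rho}:
n_\rho\ge\varphi_\rho(a,b)\hbox{ for all }\rho\in S\Bigr\}.
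\]
\item $V_S$ is factorial and Gorenstein of dimension $|S|+4$, with
rational singularities. It is smooth outside $x=y=0$.
\item A semidirect product $\G_a^2\rtimes\T$ acts on $V_S$, simply
transitively on the open set $xy\prod t_\rho\ne0$.
\end{enumerate}
\end{theorem}

The main step is the following lemma.

\begin{lem}\label{l!basis}
The $\theta_m$ for $m\in\Z^2$ are a basis of $R_S$ as a $\Lambda$-module.
\end{lem}

\begin{pf}
A homogeneous element of $\Lambda[x^{\pm1},y^{\pm1}]$ has the form
\[
f=x^{-a}y^{-b}\prod t_\rho^{n_\rho}\cdot F(X,Y),
\quad\hbox{with $\deg_\rho F\le n_\rho$ for all $\rho\in S$.}
\]
The binomials in \eqref{eq!two} are coprime to the $t_\rho$, so $f\in R_S$
if and only if $F$ is $(a,b)$-admissible. Hence $\theta_m\in R_S$. The
products of the $\theta_m$ with monomials of $\Lambda$ have distinct terms
of lowest order in $A,B$, so they are linearly independent.

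Suppose $0\ne f\in R_S$. Choose a term $cX^iY^j$ of $F$ with $i+j$
minimal, and put $m'=(a',b')=(a-di,b-ej)$. Row $j$ starts with $cX^i$ and
is divisible by $(1+X)^{b'_+}$, so it has degree at least $i+b'_+$.
Likewise column $i$ has degree at least $j+a'_+$. Therefore
\[
n'_\rho:=n_\rho-pi-qj-\varphi_\rho(m')\ge0
\quad\hbox{for all $\rho=(p,q)\in S$.}
\]
Subtracting $cA^iB^j\prod t_\rho^{n'_\rho}\theta_{m'}$ from $f$ removes the
chosen term, and otherwise changes only terms with larger $i+j$. The
conditions $\deg_\rho F\le n_\rho$ bound $i$ and $j$, so after finitely
many steps we reach zero.
\end{pf}

\paragraph{Proof of Theorem~\ref{th!VS}.}
Freeness over $\Lambda$ gives the regular sequence. Setting $A=B=0$ sends
the elements $\prod t_\rho^{n_\rho}\theta_m$ with $n_\rho\ge0$ bijectively
to the monomials of $\sigma_S$. The interior monomials of $\sigma_S$ are
the multiples of $\prod t_\rho$. So the toric variety is Gorenstein, with
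reduced toric boundary $\prod t_\rho=0$. This proves (ii).

Give $x,y$ degree~1 and every $t_\rho$ the same large degree. This is a
positive grading of $R_S$. All the $\varphi_\rho$ are linear on each
sector, so (i) holds modulo $A,B$, and hence holds by induction on degree.

The Gorenstein property lifts from a Cartier divisor to a neighbourhood of
it, and so do rational singularities \cite{El}. We apply this twice, and
the positive grading extends the conclusion to all of $V_S$. Solving
\eqref{eq!two} for $A$ or $B$ gives
\[
R_S[1/x]=\C[x^{\pm1},y,u,B,t_\rho],\qquad
R_S[1/y]=\C[x,y^{\pm1},v,A,t_\rho].
\]
These are smooth and factorial. Since $R_S$ is their intersection, $y$ is
a nonzerodivisor modulo $x$. As $x$ is prime in $R_S[1/y]$, it is prime in
$R_S$. Nagata's criterion now shows that $R_S$ is factorial, proving (iii).

Finally, the commuting locally nilpotent derivations
\begin{equation}\label{eq!der}
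\partial_A=y\,\frac{\partial}{\partial A},\qquad
\partial_B=x\,\frac{\partial}{\partial B}
\end{equation}
satisfy $\partial_Au=x^d$, $\partial_Bv=y^e$ and
$\partial_Av=\partial_Bu=0$. So they preserve $R_S$. They are homogeneous,
and generate an action of $\G_a^2$ normalised by $\T$. On the open set in
(iv), $\T$ acts simply transitively on the values of $x,y,t_\rho$, and
$\G_a^2$ fixes these and translates $A,B$ simply transitively.
\hfill Q.E.D.

\section{Application of $V_S$ to diptych varieties}\label{s!dip}

We first restate the definitions of \cite{BR1} and \cite{BR2}, \S2. Give
$x_{k-i}$ the tag $a_{k-i}=d_i$ for $0\le i\le k$. The toric panel
$V_{AB}$ has monomial lattice based by $x_k,y_l,A,B$. Its coordinate ring
is generated by $A,B$ and monomials $x_{0\dots k}$, $y_{0\dots l}$
determined by three rules:
\begin{enumerate}
\item $x_{k-1}y_l=Ax_k^{a_k}$, and $x_{i-1}x_{i+1}=x_i^{a_i}$ for $0<i<k$.
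\item $y_0$ is the unique Laurent monomial in $y_l$ and $B/x_k$ for which
$x_1y_0$ is a monomial in $A,B$.
\item $y_0,\dots,y_l$ is the Hilbert basis of the cone $\Span{y_0,y_l}$ in
the lattice based by $y_l$ and $B/x_k$.
\end{enumerate}
Rules 2 and 3 are the lattice form of the condition
$[a_2,\dots,a_k,b_l,\dots,b_1]=0$ on the tags $b_j$ of the $y_j$. The
panel $V_{LM}$ is given by the same rules read from the other end, with
$x_0,y_0,L,M$ in place of $x_k,y_l,A,B$. The $x_i$ and $y_j$ identify the
two monomial lattices, so one 4-dimensional torus $\T$ acts on both panels.

A {\em diptych variety} is an affine 6-fold with an action of $\T$, whose
coordinate ring is generated by eigenfunctions $x_i,y_j,A,B,L,M$ of these
weights. One requires that $A,B,L,M$ be a regular sequence, and that the
sections $L=M=0$ and $A=B=0$ be $V_{AB}$ and $V_{LM}$. The section
$A=B=L=M=0$ is the {\em tent} $T$.

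\subsection{The two panels}

From now on take $S=(\rho_k,\rho_{k+1})$, with variables $t_\rho=L,M$.
Write $R=R_S$ and $V=V_S$. Thus
\begin{equation}\label{eq!Q}
Q=L^{p_k}M^{p_{k+1}},\qquad Q'=L^{q_k}M^{q_{k+1}}.
\end{equation}
There are four sectors: the negative quadrant, $\Span{\rho_0,\rho_k}$,
$\Span{\rho_k,\rho_{k+1}}$ and $\Span{\rho_{k+1},\rho'_0}$. Let
$\nu_0=\rho_{k+1},\dots,\nu_l=\rho'_0$ be the Hilbert basis of the last
one, and put
\[
x_{k-i}=\theta_{\rho_i}\quad(0\le i\le k),\qquad
y_j=\theta_{\nu_j}\quad(0\le j\le l).
\]
In particular $x_k=x$, $x_{k-1}=u$ and $y_l=y$. These elements generate
$R$ over $\Lambda$ by Theorem~\ref{th!VS}.

\begin{theorem}\label{th!dip}
$V$ is a diptych variety for $d,e,k$.
\end{theorem}

\begin{pf}
We must identify the two sections. Consider the specialisations $A=B=0$
and $L=M=0$ of $\Lambda[x^{\pm1},y^{\pm1}]$. Under either of them $u$ and
$v$ become monomials, and we claim that for $m=(a,b)$,
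\begin{equation}\label{eq!mono}
\theta_m\equiv x^{-a}u^b \ \hbox{ on }\Span{\rho_0,\rho_k},\qquad
\theta_m\equiv y^{-b}v^a \ \hbox{ on }\Span{\rho_{k+1},\rho'_0}.
\end{equation}
On the first sector $\theta_m=x^{-a}(Q/y)^bF_m(X,Y)$. Setting $A=B=0$
keeps only the constant term of $F_m$. Setting $L=M=0$ keeps the terms
$X^iY^j$ with $pi+qj=pb$ for both roots $(p,q)\in S$. These roots are
linearly independent, so only $X^b$ survives, and its coefficient is~1.
The other sector is symmetric. On the remaining two sectors, $\theta_m$ is
a monomial in $x_k,y_l$ or in $x_0,y_0$.

\medskip\noindent{\bf The section $L=M=0$.}\enspace
Here $u\equiv Ax^d/y$ and $v\equiv y^e(B/x)$. Rules 1 and 3 follow from
\eqref{eq!mono}. Rule~2 holds because \eqref{eq!pq} gives
\[
x_1y_0\equiv x^{-p_{k-1}}u^{q_{k-1}}y^{-q_{k+1}}v^{p_{k+1}}
\equiv A^{q_{k-1}}B^{p_{k+1}}.
\]
So $R/(L,M)$ maps onto $\C[V_{AB}]$.

For injectivity, it is enough to check that the exponent of $(x,y)$ in the
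monomial $\theta_m$ determines $m$. This exponent is a continuous
piecewise linear function of $m$. On three of the sectors it is
$(-a,-b)$, $(db-a,-b)$ and $(-a,ea-b)$. On $\Span{\rho_k,\rho_{k+1}}$ it
is the second of these maps composed with the shear fixing $\rho_k$ and
taking $\rho_{k+1}$ to $-\rho_{k-1}$. All four pieces have determinant~1.
The four image cones have total angle less than $4\pi$, so the map winds
once around the origin and is injective.

\medskip\noindent{\bf The section $A=B=0$.}\enspace
This is the toric variety of $\sigma_S$, with $u\equiv Q/y$ and
$v\equiv Q'/x$. Since $\rho_k,\rho_{k+1}$ is a basis of $\Z^2$, the
monomials $x_0,y_0,L,M$ are a basis of $\M$. By \eqref{eq!pq} and
\eqref{eq!mono},
\[
y_0/L\equiv x^{-p_{k+1}}u^{q_{k+1}},\qquad
M/x_0\equiv y^{q_k}v^{-p_k}.
\]
The first formula gives $x_1y_0\equiv Lx_0^{a_0}$, and the other tag
equations of the $x_i$ follow from \eqref{eq!mono}. The second shows that
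$y_0$ and $M/x_0$ base the lattice generated by $y,v$, in which the $y_j$
are the required Hilbert basis. Finally $x_{k-1}y_l\equiv Q$ is a monomial
in $L,M$. These are the three rules for $V_{LM}$.
\end{pf}

\paragraph{Example.}
For $(d,e,k)=(2,4,3)$ we have $Q=L^2M^7$ and $Q'=L^7M^{24}$. The $\nu_j$
are $(7,24)$, $(5,17)$, $(3,10)$, $(1,3)$, $(0,-1)$, and
$F_{(1,3)}=(1+X)^3+Y$. The definitions of $x_2$ and $y_3$ read
\[
x_2y_4=Ax_3^2+L^2M^7,\qquad x_3y_3=By_4+LM^3x_2^3.
\]
These are the two starting equations of the extended example in
\cite{BR1}, 1.2.

\subsection{Uniqueness}

We use the grading $\deg$ with $\deg x=\deg y=0$ and $\deg L=\deg M=1$.
All generators have degree $\ge0$, and $A,B,L,M$ have positive degree.

\begin{theorem}\label{th!uni}
Every diptych variety for $d,e,k$ is $\T$-equivariantly isomorphic to $V$,
by an isomorphism preserving $A,B,L,M$ up to scalars.
\end{theorem}

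\begin{pf}
Let $R'$ be its coordinate ring, with $x=x_k$ and $y=y_l$. The positive
grading and the regular sequence make $R'$ a free $\Lambda$-module with
fibre $\C[T]$. So $R'$ and $R$ have weight spaces of the same finite
dimensions.

By \eqref{eq!two}, $\C[T][1/x]=\C[x^{\pm1},y,u]/(uy)$. Lift $u$ to a
homogeneous $u'\in R'$. By induction on $\deg$, the $\Lambda$-module
$R'[1/x]$ is spanned by the $x^iy^j$ and $x^iu'^j$ with $i\in\Z$ and
$j\ge0$.

Expand $u'y$, which has weight $Q$, in these terms. Since
$\deg u'=\deg Q$, a term involving $u'$ would be a scalar multiple of
$x^iu'$, and this has the wrong weight. The other terms lie in
$(A,B,L,M)$, and we absorb those divisible by $y$ into $u'$. The only
monomials of weight $Q$ in $\Lambda[x^{\pm1}]$ are $Q$ and $Ax^d$. So now
\[
R'[1/x]=\Lambda[x^{\pm1},y,u'],\qquad u'y=c_0Q+c_1Ax^d.
\]
The elements $u'$ and $y$ are nonzero on both panels, which are integral.
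Hence $c_0c_1\ne0$, and after rescaling $A$ and $u'$ we may take
$c_0=c_1=1$. The same argument, rescaling $B$, gives
$R'[1/y]=\Lambda[x,y^{\pm1},v']$ with $v'x=Q'+By^e$.

Now $R'[1/xy]$ is a 6-dimensional quotient of $\Lambda[x^{\pm1},y^{\pm1}]$,
so equals it. Therefore $R'\subset R'[1/x]\cap R'[1/y]=R$. Comparing the
dimensions of weight spaces gives $R'=R$.
\end{pf}

In particular, $V$ is the variety of \cite{BR1,BR2} in the cases
constructed there. Also, the definition of a diptych is symmetric under
{\em top-to-bottom reflection}, which exchanges $A,B$ with $L,M$ and
replaces $(d,e)$ by $(d_k,d_{k+1})$. By uniqueness, our statements about
$L,M$ have counterparts for $A,B$.

\subsection{Singularities}

\begin{cor}
$V$ has terminal singularities.
\end{cor}

\begin{pf}
A singular point has $x=y=0$, so $LM=0$ there by \eqref{eq!two}. By
reflection, $AB=0$ there too.

The pair consisting of $V_{LM}$ and its toric boundary $LM=0$ is log
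canonical. Inversion of adjunction \cite{Ka} says that if $D$ is a normal
Cartier divisor and $(D,\Delta|_D)$ is log canonical, then so is the
ambient pair with boundary $D+\Delta$, near $D$. Apply this to
$V_{LM}\subset(A=0)\subset V$, all of which have rational singularities.
Using the positive grading, we find that $(V,\operatorname{div}ABLM)$ is
log canonical. A divisor $E$ centred in the singular locus therefore has
discrepancy at least $-1+\operatorname{ord}_E(ABLM)\ge1$ over $V$.
\end{pf}

Together with Theorem~\ref{th!VS}, this proves parts 1 and 2 of the Main
Theorem.

\section{The key variety $K$ by binary forms}\label{s!K}

We enlarge each factor $\G_a$ to $\SL(2)$. The polynomials $F_m$ then
become a vector in a representation.

\subsection{The orbit closure}

Let $E$ and $E'$ be the spaces of linear forms in $s_0,s_1$ and in
$s'_0,s'_1$. For $\xi,\alpha\in E$ and $\eta,\beta\in E'$, write
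$\xi=\xi_0s_0+\xi_1s_1$ and so on, and set
\[
y=\xi_0\alpha_1-\xi_1\alpha_0,\qquad x=\eta_0\beta_1-\eta_1\beta_0.
\]
Let $K^\circ$ be the 10-fold of tuples $(\xi,\alpha,\eta,\beta,L,M)$ with
$xy\ne0$. An element $(g,g',\lambda,\mu)$ of
$\Gamma=\GL(E)\times\GL(E')\times\G_m^2$ acts on it by
\[
\begin{aligned}
\xi&\mapsto g\xi, & \alpha&\mapsto\frac{\mu\,g\alpha}{\det g}, &
Q&\mapsto\frac{\lambda^d\mu\,Q}{\det g},\\
\eta&\mapsto g'\eta, & \beta&\mapsto\frac{\lambda\,g'\beta}{\det g'}, &
Q'&\mapsto\frac{\lambda\mu^eQ'}{\det g'}.
\end{aligned}
\]
This determines characters by which $L,M$ transform, because the change of
monomials \eqref{eq!Q} is unimodular. We have $x\mapsto\lambda x$ and
$y\mapsto\mu y$, and $\Gamma$ is simply transitive on $LM\ne0$.

Let $\mathcal H$ be the union of the Hilbert bases of the cones
$\Span{\rho_1,\rho_k}$, $\Span{\rho_k,\rho_{k+1}}$ and
$\Span{\rho_{k+1},\rho'_1}$. For $m=(a,b)\in\mathcal H$, homogenise $F_m$ to
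\[
\widehat F_m=s_0^b\,s_0'^{\,a}F_m(s_1/s_0,\,s'_1/s'_0)
\in\Sym^bE\otimes\Sym^aE',
\]
and define on $K^\circ$ the biform
\[
\Theta_m=x^{-a}y^{-b}L^{\varphi_{\rho_k}(m)}M^{\varphi_{\rho_{k+1}}(m)}
\,\xi^b\eta^a\,
F_m\Bigl(\frac{x^d\alpha}{Q\xi},\frac{y^e\beta}{Q'\eta}\Bigr).
\]
Its coefficients are regular on $K^\circ$ by Lemma~\ref{l!F}. The forms
$x^d\alpha$ and $Q\xi$ transform in the same way under $\Gamma$, as do
$y^e\beta$ and $Q'\eta$. So, after twisting the summands by characters,
$(\xi,\alpha,\eta,\beta,L,M,\Theta_m)$ is an equivariant map from
$K^\circ$ to the representation
\[
E^{\oplus2}\oplus E'^{\,\oplus2}\oplus\C^2\oplus
\bigoplus_{(a,b)\in\mathcal H}\Sym^bE\otimes\Sym^aE'.
\]
We define $K$ to be the closure of its image. Equivalently, $K$ is the
closure of the $\Gamma$-orbit of the vector
\[
\bigl(s_0,s_1,\ s'_0,s'_1,\ 1,1,\ (\widehat F_m)_{m\in\mathcal H}\bigr).
\]

\begin{theorem}\label{th!K}
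$K$ is a factorial Gorenstein $10$-fold with rational singularities. Its
linear section $\xi=s_0$, $\eta=s'_0$ is $V$. More precisely, the open set
$\xi_0\eta_0\ne0$ of $K$ is $V\times(\G_m\times\Aff^1)^2$, with
coordinates $\xi_0,\xi_1,\eta_0,\eta_1$ on the second factor.
\end{theorem}

\subsection{Highest weight vectors}

Let $G=\SL(E)\times\SL(E')$, and let $U\cong\G_a^2$ be the stabiliser of
$(s_0,s'_0)$. Identify the open set $V_{xy}=(xy\ne0)$ of $V$ with the
slice
\[
\xi=s_0,\quad\alpha=As_0+ys_1,\quad\eta=s'_0,\quad\beta=Bs'_0+xs'_1
\]
of $K^\circ$. Then $U$ acts on it by \eqref{eq!der}, and
$K^\circ=G\times^UV_{xy}$. Consider the $G$-algebra
\[
\mathcal K=\C[G\times V]^U\subset\C[K^\circ].
\]
It consists of the functions $f$ for which $(g,P)\mapsto f(gP)$ extends
from $G\times V_{xy}$ to $G\times V$.

Let $U^-\subset G$ be the opposite unipotent subgroup. The classical
description of the semi-invariants of two linear forms gives
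\[
\C[K^\circ]^{U^-}=\C[\alpha_0,\beta_0,L,M,\xi_0,\eta_0][x^{\pm1},y^{\pm1}].
\]
This is the Laurent ring of \S\ref{s!VS} for the list
$S^+=(\rho_k,\rho_{k+1},(1,0),(0,1))$. Here $\alpha_0,\beta_0$ play the
parts of $A,B$, the $t_\rho$ are $L,M,\xi_0,\eta_0$, and $Q,Q'$ become
$Q\xi_0,Q'\eta_0$.

\begin{lem}\label{l!hw}
$\mathcal K^{U^-}=R_{S^+}$.
\end{lem}

\begin{pf}
Both rings are bigraded by the degrees in $(\xi_0,\alpha_0)$ and
$(\eta_0,\beta_0)$; for the left side this is the action of the maximal
torus of $G$. Let $f\in\C[K^\circ]^{U^-}$ have bidegree $(n,n')$, and let
$\bar f(A,B)$ be its restriction to the slice.

For $g\in G$, let $c,c_1$ be the coefficients of $s_0$ in $gs_0,gs_1$, and
define $c',c'_1$ similarly. Then
\[
f(gP)=c^nc'^{\,n'}\bar f\Bigl(A+\frac{c_1}{c}y,\ B+\frac{c'_1}{c'}x\Bigr).
\]
By Taylor's formula this is a polynomial in $c,c_1,c',c'_1$ with
coefficients $\partial_A^i\partial_B^j\bar f/(i!\,j!)$. The four $c$'s are
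algebraically independent on $G$, and $\partial_A,\partial_B$ preserve
$R$. So $f\in\mathcal K$ if and only if $\bar f\in R$.

The divisibility conditions defining $R_{S^+}$ are the homogenisations of
those defining $R$. Hence $\bar f\in R$ if and only if $f\in R_{S^+}$.
\end{pf}

\paragraph{Proof of Theorem~\ref{th!K}.}
By Theorem~\ref{th!VS}(i), $R_{S^+}$ is generated by
$\xi_0,\alpha_0,\eta_0,\beta_0,L,M,x,y$ and the coefficients of
$s_0^bs_0'^{\,a}$ in the $\Theta_m$ for $m\in\mathcal H$. The $G$-spans of
these elements generate $\C[K]$. Thus $\C[K]$ is a $G$-submodule of
$\mathcal K$ containing every highest weight vector, and so
$\C[K]=\mathcal K$.

The ring $\C[G\times V]$ is factorial: for any factorial $R$, apply
Nagata's criterion to a matrix entry in $R[\SL(2)]$. Its ring of
$U$-invariants is a joint kernel of locally nilpotent derivations. It
therefore contains every factor of each of its nonzero elements, and is
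factorial too.

In characteristic zero, an affine $G$-variety has rational singularities
if its ring of invariants under a maximal unipotent subgroup does
\cite{Po}. By Lemma~\ref{l!hw} and Theorem~\ref{th!VS}, this applies to
$K$. So $K$ is Cohen--Macaulay and factorial, hence Gorenstein.

Finally, the open set $cc'\ne0$ of $G$ is the product of $U$ and the
opposite Borel subgroup. Localising $\C[G\times V]^U$ at $\xi_0\eta_0$
therefore gives $R[\xi_0^{\pm1},\xi_1,\eta_0^{\pm1},\eta_1]$.
\hfill Q.E.D.

\medskip
This proves part 3 of the Main Theorem. By equivariance, the open set
$\xi\ne0$, $\eta\ne0$ of $K$ is the homogeneous fibre bundle
$\Gamma\times^HV$, where $H$ is the stabiliser of $(s_0,s'_0)$ in $\Gamma$.

\section{Reductive groups acting on $V$}\label{s!red}

\subsection{Small values of $k$ and of $h-k$}

For $k=1$, the equations in \cite{BR2}, \S4 solve for $B$ and $M$, so that
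$V\cong\Aff^6$.

For $k=2$ we use the $\SL(2)$ action of \cite{BR2}, 4.1. Up to signs, the
generators satisfy
\[
x_0x_2-BM=x_1^e,\qquad
x_1\sum_j\binom dj y_js_0^{d-j}s_1^j=A(Bs_0+x_2s_1)^d+L(x_0s_0+Ms_1)^d.
\]
The group $\SL(2)$ acts on these forms, fixes $x_1,A,L$, and is normalised
by $\T$. It is transitive on a general fibre of $(x_1,A,L)$, and these
three functions have independent weights. So the reductive group
$\SL(2)\rtimes\T$ has a dense orbit.

If $h<\infty$, exchange $(x,d,A,Q,u)$ with $(y,e,B,Q',v)$ in
\eqref{eq!two}. Since $\rho'_i=\rho_{h+1-i}$, this identifies the diptych
varieties for $(d,e,k)$ and $(e,d,h-k)$. So the cases $k\ge h-2$ reduce to
the two above.

\subsection{Case $3\le k\le h-3$}

\begin{theorem}\label{th!red}
If $3\le k\le h-3$, every connected reductive group acting faithfully on
$V$ is a torus of dimension at most~$4$.
\end{theorem}

We prove this by studying the derivations of $R$. Use the grading $\deg$
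of \S\ref{s!dip}, and put
\[
N=\deg A=p_k+p_{k+1},\qquad N'=\deg B=q_k+q_{k+1}.
\]
Then $\deg\theta_{(a,b)}\ge\max(bN,aN')$. We need the inequalities
\begin{equation}\label{eq!ineq}
dN'\ge N+2,\qquad eN\ge N'+2,\qquad N,N'\ge3,\qquad |N-N'|\ge2.
\end{equation}
The first two hold because \eqref{eq!pq} gives $dN'-N=p_{k+2}+p_{k+3}$ and
$eN-N'=q_{k-2}+q_{k-1}$, and all four summands are positive.

For the other two, if $de=3$ then $k=3$ and $\{N,N'\}=\{3,5\}$. Suppose
$de\ge4$. The sequences $p_{2i}$ and $q_{2i+1}$ satisfy
$z_{i+1}=(de-2)z_i-z_{i-1}$ and increase. As $p_4=q_3=de-1$, we get
$N,N'\ge3$. The slopes $q_i/p_i$ strictly decrease, and stay above that of
the imaginary root $(2,e)$. So $q_i>p_i$ for all $i\ge1$ if $e\ge2$. If
$e=1$ then $\rho_2=(1,1)$, so $q_i<p_i$ for $i\ge3$. Either way
$|N-N'|\ge2$.

By \eqref{eq!ineq} and Lemma~\ref{l!basis}, every element of $R$ of degree
$\le2$ lies in $\C[x,y,L,M]$. If it is $\T$-homogeneous, it is a scalar
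times a monomial.

\begin{lem}\label{l!der}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For $P\in\{1,L,M\}$, no nonzero element of $R$ has the weight of
$PA/y$ or of $PB/x$.
\item A derivation killing $x,y,L,M$ is $g\partial_A+g'\partial_B$ with
$g,g'\in R$.
\item The derivations of trivial weight form the Lie algebra $\mathfrak t$
of $\T$.
\item If $\delta$ is a homogeneous derivation of weight $\chi\ne1$, none
of $A,B,L,M$ lies in $\delta(R)$.
\end{enumerate}
\end{lem}

\begin{pf}
(i) A basis element $A^iB^jL^nM^{n'}\theta_m$ with the weight of $PA/y$ has
$m=(d-di,1-ej)$. Its degree is at least $dN'$ if $i=0$, at least $2N$ if
$i>0=j$, and at least $N+N'$ otherwise. Each bound exceeds
$N+1\ge\deg(PA/y)$. The case of $PB/x$ is symmetric.

(ii) Applying the derivation $\delta$ to \eqref{eq!two} gives
$g:=\delta A/y=\delta u/x^d$. So $g$ lies in $R[1/x]\cap R[1/y]=R$.
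Similarly $g':=\delta B/x\in R$.

(iii) Such a derivation scales each of $x,y,L,M$. After subtracting an
element of $\mathfrak t$, it has the form (ii), with $g,g'$ of the weights
of $A/y$ and $B/x$. It then vanishes by (i).

(iv) By top-to-bottom reflection, it is enough to exclude $\delta f=P$ for
$P\in\{L,M\}$ and $f$ homogeneous. Note that $\deg\chi=1-\deg f$.

\medskip\noindent{\bf Case $\deg f\ge3$.}\enspace
Then $\deg\chi\le-2$, so $\delta$ kills $x,y,L,M$. By (ii), one of
$g\,\partial_Af$ and $g'\partial_Bf$ is a nonzero scalar multiple of $P$.
Its two factors have degree $\le1$, so are monomials up to scalars. Hence
$\partial_Af$ or $\partial_Bf$ has weight $1$ or $P$. This gives $f$ one
of the weights excluded in (i).

\medskip\noindent{\bf Case $\deg f\le2$.}\enspace
Now $f$ is a monomial in $x,y,L,M$ up to a scalar. Since $\deg\chi\le1$,
the derivation $\delta$ preserves $\C[x,y,L,M]$. By the Leibniz rule, one
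of these four variables, say $w$, satisfies $\delta w=cP'$ with $c\ne0$ and
$P'\in\{1,P\}$. Thus $\chi=P'/w$ and $P'\ne w$. So $\chi$ has negative
exponent in $w$, and $\delta$ kills the other three variables.

Exchanging $(x,d,A,Q,u)$ with $(y,e,B,Q',v)$ if necessary, assume
$N'\ge N+2$. The basis elements of degree $\le N+1$ are then monomials in
$x,y,L,M$ multiplied by $1$, $A$ or $u$. Both $\delta A$ and $\delta u$
have degree $\le N+1$.

The weight $QP'/(x^dw)$ of $\delta A$ has negative exponent in $x$. So
$\delta A$ could only be $A$ times a monomial, which is impossible because
$\chi$ has a negative exponent. Likewise the weight $QP'/(yw)$ of
$\delta u$ has negative exponent in $y$, so $\delta u$ could only be $u$
times a monomial. Hence $\delta A=\delta u=0$, and \eqref{eq!two} gives
\[
cP'\,\frac{\partial}{\partial w}\bigl(uy-Q-Ax^d\bigr)=0,
\]
where $u,A$ are held constant. But this partial derivative is nonzero in
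$R$ for each of the four choices of $w$, since $Q$ involves both $L$ and
$M$. This is a contradiction.
\end{pf}

\paragraph{Proof of Theorem~\ref{th!red}.}
Let $\mathfrak m$ be the ideal of the vertex of $V$. Every derivation
preserves $\mathfrak m$. Otherwise some homogeneous derivation $\delta$
has $1$ in its image. One of $L\delta$ and $M\delta$ has nontrivial weight,
contradicting Lemma~\ref{l!der}(iv).

Next, derivations $\delta,\delta'$ of inverse weights $\chi,\chi^{-1}\ne1$
commute. Indeed, let $P$ be one of $A,B,L,M$. Its weight space is
1-dimensional (for $A,B$ use reflection). So $\delta\delta'P$ and
$\delta'\delta P$ are scalar multiples of $P$, and vanish by
Lemma~\ref{l!der}(iv). Thus $[\delta,\delta']\in\mathfrak t$ kills
$A,B,L,M$. Their weights span $\M$ over $\mathbb Q$, so
$[\delta,\delta']=0$.

Let $\mathfrak g$ be the image of $\operatorname{Der}R$ in
$\mathfrak{gl}(\mathfrak m/\mathfrak m^2)$. Then
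$\mathfrak g=\mathfrak t\oplus\mathfrak n$, where $\mathfrak n$ is the sum
of the nontrivial weight spaces, and $[\mathfrak g,\mathfrak g]=\mathfrak n$
by the previous paragraph. The product of homogeneous elements of
$\mathfrak g$ and of $\mathfrak n$ either has nontrivial weight, or is a
product of commuting nilpotent operators. In both cases its trace is zero.
By Cartan's criterion $\mathfrak g$ is solvable, and by Lie's theorem
$\mathfrak n$ consists of nilpotent operators.

A connected reductive group acting faithfully on $V$ fixes the vertex,
because its Lie algebra preserves $\mathfrak m$. By complete reducibility
it acts faithfully on $\mathfrak m/\mathfrak m^2$. Its Lie algebra thus
embeds in $\mathfrak g$, so the group is a torus. The Lie algebra of this
torus consists of semisimple operators and meets $\mathfrak n$ in zero. So
its dimension is at most~4. \hfill Q.E.D.

\medskip
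Since $\dim V=6$, this completes the proof of the Main Theorem.

\begin{cor}\label{c!two}
Let $3\le k\le h-3$. A connected linear algebraic group with a dense orbit
on $V$ has unipotent radical of dimension at least~$2$. Consequently, if a
homogeneous fibre bundle $\Gamma'\times^{H'}V$ has a dense orbit under a
reductive group $\Gamma'$, then $\Gamma'$ has semisimple rank at
least~$2$.
\end{cor}

\begin{pf}
A Levi subgroup has orbits of dimension $\le4$ by Theorem~\ref{th!red},
which gives the first claim. For the second, the identity component of
$H'$ has a dense orbit on $V$. In semisimple rank $\le1$, unipotent
subgroups have dimension $\le1$.
\end{pf}

The corollary concerns models that contain $V$ as a fibre, as $K$ does. It
does not exclude a pullback from a variety with a single $\GL(2)$ followed
by unprojections, which is the construction of \cite{BR2} for $de=4$.

\begin{thebibliography}{CMMM}
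\bibitem[Du]{Du} T. Ducat, Mori flips, cluster algebras and diptych
varieties without unprojection, note (cited from memory; not used in the
proofs).
\end{thebibliography}

\end{document}
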